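\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\Cc}{\mathcal{C}_{0}^{\infty}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Growth transfer for constant coefficient operators]{Growth transfer and
Hardy inequalities for arbitrary differential operators with constant
coefficients on $\R^{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(D)$ be a scalar differential operator with constant complex coefficients
and suppose that $P(D)u$ grows slower than $|x|^{s}$ in the $L^{2}$ sense. We
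determine all the operators for which $u$ then grows slower than
$|x|^{s+\kappa}$, modulo a solution of $P(D)h=0$, with $\kappa$ independent of
the large exponent $s$. Equivalently, we find all the polynomials for which the
division theorem of H\"ormander and \L ojasiewicz holds with a bounded loss of
derivatives.

The criterion is algebraic: if $Q$ is a blow-up of $P$, a polynomial of degree
$d$ which is divisible by $Q$ to order $d+1$ at every real point must be a
multiple of $Q$. When this holds, the loss is the largest multiplicity of the real
zeros of $P$, those at infinity included, for every $s>-N/2$ which is not an
integer or a half-integer, and Hardy inequalities with optimal powers hold for
$P(D)$. When it fails, the loss is at least proportional to $s$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

If the derivatives of order $k$ of a function grow like $|x|^{s}$, the function
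should grow like $|x|^{s+k}$ once a suitable polynomial has been subtracted.
Rabier \cite{Ra16} made this precise in the spaces
\begin{equation*}
L_{s}^{p}:=\{u\in L_{loc}^{p}(\R^{N}):(1+|x|)^{-s-N/p}u\in L^{p}\},
\qquad 1\leq p\leq\infty ,
\end{equation*}
whose members are said to grow slower than $|x|^{s}$ in the $L^{p}$ sense when
$p<\infty$. He proved that $\nabla^{k}$ transfers growth from $L_{s}^{p}$ to
$L_{s+k}^{p}$ for all but finitely many $s$ (with $N>1$ if $s<-1$), and he
explained how the inequalities of Hardy, Sobolev and Morrey express this
transfer.

The polynomials to be subtracted form the null space of $\nabla^{k}$, so the same
question can be asked of any operator $P(D)$, where $D:=-i\nabla$ and $P$ is a
complex polynomial of degree $m\geq1$. If $P(D)u\in L_{s}^{2}$, is there a
solution of $P(D)h=0$ such that $u-h\in L_{t}^{2}$, with $t$ not much larger than
$s$? This amounts to the inclusion
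\begin{equation}
L_{s}^{2}\subset P(D)L_{t}^{2}.  \label{incl}
\end{equation}
After a Fourier transformation, it is Schwartz's problem of dividing a
distribution by $P$, with a prescribed increase of its order. H\"ormander
\cite{Ho58} and \L ojasiewicz \cite{Lo59} proved that the division is always
possible, but their theorem does not bound the increase. In this paper we
characterize the operators for which $t-s$ can be kept bounded as
$s\rightarrow\infty$, and we obtain the optimal inequalities for all of them.

Two definitions are needed. With $P^{(\alpha)}:=\partial^{\alpha}P$,
$\xi\in\R^{N}$ and $\delta>0$, set
\begin{equation*}
\wP(\xi,\delta):=\Big(\sum_{\alpha}\delta^{2|\alpha|}|P^{(\alpha)}(\xi)|^{2}
\Big)^{1/2},\qquad
P_{\xi,\delta}(\eta):=\frac{P(\xi+\delta\eta)}{\wP(\xi,\delta)}.
\end{equation*}
A \emph{blow-up} of $P$ is the limit of a sequence $P_{\xi_{n},\delta_{n}}$ with
$\delta_{n}\rightarrow0$. The real points $\xi_{n}$ are arbitrary and may tend to
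infinity. The largest degree of a blow-up is denoted by $\mu$. It is the largest
multiplicity of a real zero of $P$, provided that zeros at infinity are counted
in this way. Always $\mu\leq m$, and $\mu=m$ if $P$ is homogeneous.

Next, a polynomial $T$ is \emph{divisible by $Q$ to order $k$ at $\xi$} if
$T(\eta)-Q(\eta)A(\eta)=O(|\eta-\xi|^{k})$ near $\xi$ for some polynomial $A$.
This is no restriction if $Q(\xi)\neq0$. We call $Q\neq0$ \emph{rigid} if, for
every $d\geq0$, the only polynomials of degree at most $d$ which are divisible by
$Q$ to order $d+1$ at every point of $\R^{N}$ are the multiples of $Q$. Our
condition is
\begin{equation}
\text{every blow-up of }P\text{ is rigid.}  \tag{R}\label{R}
\end{equation}

The main result is a dichotomy. Suppose first that \eqref{R} holds and that
$s\notin\frac12\Z$ (Theorem \ref{growth}). If $s>-N/2$, then for every
distribution $u$ with $P(D)u\in L_{s}^{2}$ there is a solution of $P(D)h_{u}=0$
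such that
\begin{equation}
\sum_{\alpha}\|P^{(\alpha)}(D)(u-h_{u})\|_{L_{s+\mu}^{2}}\leq
C\|P(D)u\|_{L_{s}^{2}}.  \label{main1}
\end{equation}
If $s<-N/2-\mu$, the Hardy inequality
\begin{equation}
\sum_{\alpha}\|P^{(\alpha)}(D)u\|_{L_{s+\min\{|\alpha|,\mu\}}^{2}}\leq
C\|P(D)u\|_{L_{s}^{2}}  \label{main2}
\end{equation}
holds for $u$ in the Schwartz class. One of the $P^{(\alpha)}$ is a nonzero
constant, so the function itself is estimated in both cases. The number $\mu$
cannot be lowered. Suppose now that \eqref{R} fails (Theorem \ref{loss}). Then
there is $\theta>1$ such that, for all large $s$, the inclusion \eqref{incl} is
false even when $t=\theta s$, and the Hardy inequality breaks down to the same
extent. Thus the loss is either the least possible or at least proportional to
$s$. For homogeneous operators and smooth data, the same condition decides whether
the loss is bounded when growth is measured pointwise, or in the $L^{p}$ sense for
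any $p$ (Theorem \ref{allp}).

The following samples, justified in Section \ref{examples}, indicate where the
dividing line falls.

(i) Condition \eqref{R} holds if $P$ is homogeneous and either elliptic,
hyperbolic or of real principal type. It holds for every real $P$ of degree two,
and it passes to products.

(ii) It fails for the heat operator, and for the real homogeneous polynomial
$\xi_{1}^{2}\xi_{3}^{2}+\xi_{2}^{4}$. Both have a nonconstant blow-up without real
zeros.

(iii) It fails for $\xi_{3}^{4}(\xi_{1}^{2}+\xi_{2}^{2})+\xi_{1}^{4}+\xi_{2}^{4}$.
Here the offending blow-up is irreducible and has real zeros, but too few for its
degree.

(iv) If $N=3$, it says that the irreducible plane curves which occur in the
blow-ups have at least as many real points as their degree, counted with
multiplicity.

Optimal estimates of the form \eqref{main1} and \eqref{main2} were known for
particular classes of operators, often in a wider range of $s$. The homogeneous
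elliptic case goes back to Nirenberg and Walker \cite{NiWa73} and McOwen
\cite{Mc79}, \cite{Mc80}. Real symbols with simple characteristics were treated by
Agmon \cite{Ag75} and by Agmon and H\"ormander \cite{AgHo76}; see also
\cite[Chapter XIV]{Ho83}. For homogeneous hyperbolic operators one can use
fundamental solutions supported in cones. These arguments depend on the structure
of the characteristic set, about which nothing is assumed here. The position of the
complex zeros of $P$ relative to the real ones is also known to govern the
existence of right inverses (Meise, Taylor and Vogt \cite{MeTaVo90}, Langenbruch
\cite{La90}) and division in Denjoy--Carleman classes (Thilliez \cite{Th01},
\cite{Th12}, Chaumat and Chollet \cite{ChCh04}). Limits such as our blow-ups are
familiar in that circle of problems; see the localizations in
\cite[Chapter X]{Ho83} and the limit varieties of Braun, Meise and Taylor
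\cite{BrMeTa03}. To our knowledge, neither the rigidity condition nor any other
characterization of bounded loss in spaces of finite order has appeared before.

We only consider scalar operators, and the exponents are optimal only when $p=2$.
The results therefore do not contain those of \cite{Ra16} for the system
$\nabla^{k}$. Nor do we determine the best value of $\theta$.

The proof takes place on the Fourier side, where Sobolev norms are sums of
polynomial oscillations over balls. Rigidity yields a Liouville theorem for
rational functions (Lemma \ref{liouville}). By a compactness argument in the
manner of Simon \cite{Si97}, the oscillation of $f$ on one ball is then controlled
by that of $Pf$, up to small multiples of the oscillations of $f$ on smaller and on
larger balls (Lemma \ref{local}). The larger balls are the difficulty, because each
of them is used by many small ones. To add up their contributions, we sort the
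balls by the number of directions in which $P$ is nearly constant, an idea
borrowed from the quantitative stratification of Cheeger and Naber \cite{ChNa13},
and we count each kind (Lemma \ref{count}). The converse uses the positive result,
applied to a non-rigid factor of least degree, and amplifies a single defect by
taking powers.

All functions are complex-valued, and they are defined on $\R^{N}$ unless a domain
is shown. We write $B(\xi,r)$ for an open ball, $B_{r}:=B(0,r)$, $H^{b}$ for the
$L^{2}$ Sobolev space of order $b$ and $\PP_{d}$ for the polynomials of degree at
most $d$ ($\PP_{d}=\{0\}$ if $d<0$). Polynomials carry the Euclidean norm
$\|Q\|:=\wQ(0,1)$, so that $\|P_{\xi,\delta}\|=1$. The Fourier transformation maps
$L_{s}^{2}$ isomorphically onto $H^{-s-N/2}$. The letters $c$ and $C$ stand for
positive constants that need not be the same at each occurrence. The facts used
about semialgebraic sets can be found in \cite{BoCoRo98} and
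\cite[Appendix A]{Ho83}.

\section{Preliminary properties of blow-ups}\label{blowups}

All norms on $\PP_{m}$ being equivalent, $\wP(\xi,\delta)$ is comparable to
$\sup_{B(\xi,\delta)}|P|$, with constants depending only on $N$ and $m$. If
$Q=P_{\xi,\delta}$, then
\begin{equation}
\wQ(\eta,r)=\wP(\xi+\delta\eta,r\delta)/\wP(\xi,\delta),\qquad
Q_{\eta,r}=P_{\xi+\delta\eta,r\delta}.  \label{scale}
\end{equation}
A polynomial $Q$ will be called a \emph{cone} if $Q(\xi_{0}+\cdot)$ is homogeneous
for some real $\xi_{0}$.

\begin{lemma}\label{basic}
(i) The set of blow-ups of $P$ is compact. If it contains $Q$, it contains
$Q_{\eta,r}$ for all $\eta\in\R^{N}$ and $r>0$.

(ii) If $P=P_{1}P_{2}$, $(P_{i})_{\xi_{n},\delta_{n}}\rightarrow Q_{i}$ for
$i=1,2$, then $P_{\xi_{n},\delta_{n}}\rightarrow Q_{1}Q_{2}/\|Q_{1}Q_{2}\|$.

(iii) There is $c>0$ such that
\begin{equation}
\wP(\xi,r\delta)\geq cr^{\mu}\wP(\xi,\delta)\qquad
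(\xi\in\R^{N},\ 0<r,\delta\leq1).  \label{mu}
\end{equation}

(iv) For every blow-up $Q$, there are semialgebraic functions $\xi(\varepsilon)$
and $\delta(\varepsilon)$ and a number $A\geq1$ such that, for small
$\varepsilon>0$,
\begin{equation}
\|P_{\xi(\varepsilon),\delta(\varepsilon)}-Q\|\leq\varepsilon,\qquad
\varepsilon^{A}\leq\delta(\varepsilon)\leq\varepsilon,\qquad
|\xi(\varepsilon)|\leq\varepsilon^{-A}.  \label{arc}
\end{equation}

(v) If $P$ is homogeneous, every blow-up is either a cone or a limit with
$|\xi_{n}|=1$. In the latter case, one may take $|\xi(\varepsilon)|=1$ in (iv).
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{scale} and a diagonal argument. Part (ii) is clear,
since $Q_{1}Q_{2}\neq0$.

(iii) By compactness and the definition of $\mu$, there is $\delta_{1}\in(0,1]$
such that the terms with $|\alpha|\leq\mu$ make up at least half of
$\wP(\xi,\delta)^{2}$ whenever $\delta\leq\delta_{1}$. This gives \eqref{mu} for
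such $\delta$. If $\delta_{1}<\delta\leq1$, use
$\wP(\xi,r\delta)\geq\wP(\xi,r\delta_{1})$ and
$\wP(\xi,\delta_{1})\geq\delta_{1}^{m}\wP(\xi,\delta)$.

(iv) The conditions $\|P_{\xi,\delta}-Q\|\leq\varepsilon$ and
$0<\delta\leq\varepsilon$ are semialgebraic and can be met for every
$\varepsilon>0$. They can therefore be met by semialgebraic functions of
$\varepsilon$, and these have Puiseux expansions at $0$.

(v) Here $P_{\xi,\delta}=P_{\lambda\xi,\lambda\delta}$ for all $\lambda>0$. If
$\xi_{n}/\delta_{n}$ has a bounded subsequence, the limit is some $P_{\eta,1}$,
which is a cone. Otherwise take $\lambda=1/|\xi_{n}|$. The condition $|\xi|=1$ can
then be added in the proof of (iv).
\end{proof}

\begin{lemma}\label{rigid}
(i) A nonzero polynomial is rigid if and only if all its irreducible factors over
$\mathbb{C}$ are rigid.

(ii) Every nonzero cone is rigid. So is every irreducible polynomial whose real
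zeros are Zariski dense in its complex zero set.
\end{lemma}

\begin{proof}
(i) Let $Q_{1}$ and $Q_{2}$ be rigid, with $m_{1}:=\deg Q_{1}$, and let
$T\in\PP_{d}$ be divisible by $Q_{1}Q_{2}$ to order $d+1$ at every real point.
Then $T=Q_{1}T_{1}$ with $T_{1}\in\PP_{d-m_{1}}$. Since $Q_{1}$ nowhere vanishes
to an order greater than $m_{1}$, the polynomial $T_{1}$ is divisible by $Q_{2}$
to order $d-m_{1}+1$ at every real point. Hence $Q_{2}$ divides $T_{1}$, and
$Q_{1}Q_{2}$ is rigid.

Conversely, let $GQ'$ be rigid with $G$ irreducible, and let $T\in\PP_{d}$ be
divisible by $G$ to order $d+1$ at every real point. If $l>\deg Q'$, then
$Q'T^{l}$ has degree less than $l(d+1)$ and is divisible by $GQ'$ to order
$l(d+1)$ at every real point. Thus $G$ divides $T^{l}$, and hence $T$.

(ii) If $Q(\xi_{0}+\cdot)$ is homogeneous, every Taylor polynomial at $\xi_{0}$ of
a multiple of $Q$ is a multiple of $Q$. This proves the first claim. For the
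second, note that a polynomial divisible by $Q$ to order $1$ at every real point
vanishes at the real zeros of $Q$.
\end{proof}

Let $\gamma>0$. A polynomial $Q$ with $\|Q\|=1$ is \emph{$(j,\gamma)$-flat} if
$\|\partial_{v}Q\|\leq\gamma$ for all the unit vectors $v$ of some $j$-dimensional
subspace of $\R^{N}$. Every such $Q$ is $(0,\gamma)$-flat, and none is
$(N+1,\gamma)$-flat. The proof of the next lemma is an area formula argument of a
kind that is standard in tame geometry (see \cite{YoCo04}).

\begin{lemma}\label{count}
Let $0\leq j\leq N$ and $\gamma>0$, and let $Z(\delta)$ be the set of points $\xi$
for which $P_{\xi,\delta}$ is not $(j+1,\gamma)$-flat. There is
$C=C(N,m,\gamma)$ such that
\begin{equation*}
|Z(\delta)\cap B(\xi_{0},r\delta)|\leq Cr^{j}\delta^{N}\qquad
(\xi_{0}\in\R^{N},\ \delta>0,\ r\geq1).
\end{equation*}
\end{lemma}

\begin{proof}
The case $j=N$ is trivial, so let $j<N$. By scaling we may take $\delta=1$. The
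map $\Phi(\xi):=P_{\xi,1}$ is smooth, with values in the unit sphere of $\PP_{m}$
regarded as a real Euclidean space. If $Q=\Phi(\xi)$, then
$d\Phi(\xi)v=\partial_{v}Q-\lambda Q$ for some real $\lambda$.

The equation $\partial_{v}Q=\lambda Q$ forces $\partial_{v}Q=0$, because
$\partial_{v}$ lowers the degree. By compactness, there is
$\gamma'=\gamma'(N,m,\gamma)>0$ such that, for $\|Q\|=|v|=1$ and any $\lambda$,
the inequality $\|\partial_{v}Q-\lambda Q\|\leq\gamma'$ implies
$\|\partial_{v}Q\|\leq\gamma$. Consequently, at a point of $Z(1)$, at least $N-j$
singular values of $d\Phi$ exceed $\gamma'$. In fixed orthonormal coordinates,
some minor of order $N-j$ of the Jacobian matrix of $\Phi$ then has modulus at
least $c(N,m,\gamma)$.

Let $\Delta$ be any minor of that order, and freeze the $j$ variables which do not
correspond to its columns. Then $\Delta$ is the Jacobian determinant of a map from
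$\R^{N-j}$ to $[-1,1]^{N-j}$. The fibers of this map are semialgebraic sets of
bounded complexity, so the number of their isolated points is bounded in terms of
$N$ and $m$. By the area formula, $\int_{\R^{N-j}}|\Delta|\leq C(N,m)$.
Integration over the frozen variables gives
$\int_{B(\xi_{0},r)}|\Delta|\leq Cr^{j}$. The lemma follows by summing over the
minors.
\end{proof}

\section{Preliminary local inequalities}\label{localsec}

For an integer $M\geq0$ and $f\in L_{loc}^{2}$, set
\begin{equation*}
\omega_{M}(f;\xi,\delta):=\min_{\pi\in\PP_{M}}
\Big(\delta^{-N}\int_{B(\xi,\delta)}|f-\pi|^{2}\Big)^{1/2}.
\end{equation*}
We shall use the classical equivalence (Dorronsoro \cite{Do85}, Triebel
\cite[Section 3.5]{Tr92})
\begin{equation}
\|f\|_{H^{a}}^{2}\approx\|f\|_{L^{2}}^{2}+\int_{0}^{1}\!\!\int_{\R^{N}}
\delta^{-2a}\omega_{M}(f;\xi,\delta)^{2}\,d\xi\,\frac{d\delta}{\delta},
\qquad0<a<M+1.  \label{sob}
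\end{equation}

In this section we fix $b>\mu$ with $b\notin\frac12\Z$, an integer $M>b$, and
$\tau>0$ such that $[b-\tau,b+\tau]$ does not meet $\frac12\Z$. For $0\leq j\leq N$,
set
\begin{equation*}
\beta:=b-\tau,\qquad\sigma_{j}:=b+\tau-\tfrac{N-j}{2},\qquad
d_{j}:=\lfloor b-\tfrac{N-j}{2}\rfloor .
\end{equation*}
The choice of $\tau$ ensures that
\begin{equation}
\beta>\mu,\qquad d_{j}+\tfrac{N-j}{2}<\beta,\qquad\sigma_{j}<d_{j}+1.
\label{gap}
\end{equation}
For $0\neq Q\in\PP_{m}$ and $F\in L_{loc}^{2}$, put
$e_{Q}(F;\eta,r):=\wQ(\eta,r)\,\omega_{M}(F;\eta,r)$. Two properties follow
directly from the definitions:
\begin{gather}
e_{Q}(F;\eta,r)\leq Ce_{Q}(F;\eta',2r)\quad\text{if }|\eta-\eta'|\leq r,
\label{mono}\\
\min_{\pi\in\PP_{M}}\Big(r^{-N}\int_{B(\eta,r)}|QF-Q\pi|^{2}\Big)^{1/2}\leq
Ce_{Q}(F;\eta,r).  \label{QF}
\end{gather}
The scales below and above $1$ are measured by
\begin{align*}
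I_{Q}^{-}(F)&:=\int_{0}^{1}\!\!\int_{\R^{N}}r^{-2\beta}e_{Q}(F;\eta,r)^{2}
\frac{d\eta}{(1+|\eta|)^{N+1}}\,\frac{dr}{r},\\
I_{Q,j,K}^{+}(F)&:=\int_{1}^{K}r^{-2\sigma_{j}}e_{Q}(F;0,r)^{2}\,\frac{dr}{r},
\qquad1<K\leq\infty .
\end{align*}
The next lemma is the only place in the proof of the inequalities where rigidity
is used.

\begin{lemma}\label{liouville}
Let $Q\in\PP_{m}$ be rigid and invariant under the translations of a
$j$-dimensional subspace $L\subset\R^{N}$. Suppose that $F\in L_{loc}^{2}$, that
$QF$ is a polynomial, and that $I_{Q}^{-}(F)$ and $I_{Q,j,\infty}^{+}(F)$ are
finite. Then $F\in\PP_{M}$.
\end{lemma}

\begin{proof}
Write $T:=QF$ and $d:=d_{j}$. Since $I_{Q,j,\infty}^{+}(F)<\infty$, there are radii
$r_{n}\rightarrow\infty$ with $e_{Q}(F;0,r_{n})\leq r_{n}^{\sigma_{j}}$. By
\eqref{QF} and the equivalence of norms on polynomials of bounded degree, there are
$\pi_{n}\in\PP_{M}$ such that
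\begin{equation*}
|\partial^{\alpha}(T-Q\pi_{n})(0)|\leq Cr_{n}^{\sigma_{j}-|\alpha|}\quad
\text{for all }\alpha .
\end{equation*}
By \eqref{gap}, the right-hand side tends to $0$ when $|\alpha|\geq d+1$. Thus $T$
lies in the closure of the finite dimensional space $Q\PP_{M}+\PP_{d}$, hence in
that space. Subtracting an element of $\PP_{M}$ from $F$ does not change $e_{Q}$,
so we may assume that $T\in\PP_{d}$. If $Q$ divides $T$, then
$F\in\PP_{d}\subset\PP_{M}$ and we are done.

Otherwise $d\geq0$, and by rigidity there is a real point $\eta_{0}$ at which $T$
is not divisible by $Q$ to order $d+1$. Let $W\subset\PP_{d}$ be the space of the
Taylor polynomials of order $d$ at $0$ of the multiples of $Q(\eta_{0}+\cdot)$.
Then $T(\eta_{0}+\cdot)\notin W$. By continuity,
$\dist(T(\eta+\cdot),W)\geq c$ for all $\eta$ in some $j$-dimensional disk
$\Sigma\subset\eta_{0}+L$ centered at $\eta_{0}$.

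For $\eta\in\Sigma$ we have $Q(\eta+\cdot)=Q(\eta_{0}+\cdot)$. Hence, whatever
$\pi\in\PP_{M}$, some derivative of $T-Q\pi$ of order at most $d$ has modulus at
least $c$ at $\eta$. By \eqref{QF}, $e_{Q}(F;\eta,r)\geq cr^{d}$ for $r\leq1$. By
\eqref{mono}, $e_{Q}(F;\cdot,2r)\geq cr^{d}$ on the $r$-neighborhood of $\Sigma$,
whose measure is at least $cr^{N-j}$. Therefore
\begin{equation*}
I_{Q}^{-}(F)\geq c\int_{0}^{1/2}r^{2d+N-j-2\beta}\,\frac{dr}{r}=\infty
\end{equation*}
by \eqref{gap}. This is a contradiction.
\end{proof}

\begin{lemma}\label{compact}
Let $Q_{n}=P_{\xi_{n},\delta_{n}}$ with $\delta_{n}\leq1$, and let
$F_{n}\in L_{loc}^{2}$ be such that $I_{Q_{n}}^{-}(F_{n})$ is bounded. If $(F_{n})$
is bounded in $L^{2}(B_{R})$, it is relatively compact in $L^{2}(B_{R})$.
\end{lemma}

\begin{proof}
By \eqref{scale} and \eqref{mu},
$\wQ_{n}(\eta,r)\geq cr^{\mu}\wQ_{n}(\eta,1)\geq c_{R}r^{\mu}$ when
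$|\eta|\leq R+1$ and $r\leq1$. Thus, for $\rho\leq1/2$,
\begin{equation*}
\int_{\rho}^{2\rho}\!\!\int_{B_{R+1}}\omega_{M}(F_{n};\eta,r)^{2}\,d\eta\,
\frac{dr}{r}\leq C_{R}\,\rho^{2(\beta-\mu)}.
\end{equation*}
Cover $B_{R}$ by the cubes of a grid of diameter $\rho$ that meet it. Each cube
lies in $B(\eta,r)$ whenever it contains $\eta$ and $r>\rho$. Averaging over such
$(\eta,r)$ and summing over the cubes shows that $F_{n}$ is within
$C_{R}\rho^{\beta-\mu}$, in $L^{2}(B_{R})$, of the space of functions which agree
on each cube with an element of $\PP_{M}$. This space is finite dimensional and
$\beta>\mu$, so $(F_{n})$ is totally bounded.
\end{proof}

If $\Omega\subset\R^{N}$, a \emph{blow-up over $\Omega$} is one which can be
obtained with $\dist(\xi_{n},\Omega)\rightarrow0$. This localization will be
needed in Section \ref{converse}.

\begin{lemma}\label{local}
Let $\varepsilon>0$.

(i) Suppose that every blow-up of $P$ over $\Omega$ is rigid, and let
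$0\leq j\leq N$. There is $K\geq2$ with the following property. If
$\dist(\xi,\Omega)\leq\delta\leq1/K$ and $Q:=P_{\xi,\delta}$ is $(j,1/K)$-flat,
then
\begin{equation*}
\omega_{M}(F;0,1)^{2}\leq\varepsilon\big(I_{Q}^{-}(F)+I_{Q,j,K}^{+}(F)\big)
+K^{N+1}\omega_{M+m}(QF;0,K)^{2}
\end{equation*}
for every $F\in L_{loc}^{2}$.

(ii) There is $C_{\varepsilon}$ such that, for every $\xi\in\R^{N}$ and
$F\in L_{loc}^{2}$, with $Q:=P_{\xi,1}$,
\begin{equation*}
\|F\|_{L^{2}(B_{1})}^{2}\leq\varepsilon I_{Q}^{-}(F)
+C_{\varepsilon}\|QF\|_{L^{2}(B_{1})}^{2}.
\end{equation*}
\end{lemma}

\begin{proof}
(i) Suppose that the property fails for every $K=n\geq2$. This gives polynomials
$Q_{n}=P_{\xi_{n},\delta_{n}}$ as in the statement and functions $F_{n}$ with
$\omega_{M}(F_{n};0,1)=1$ and
\begin{equation*}
I_{Q_{n}}^{-}(F_{n})+I_{Q_{n},j,n}^{+}(F_{n})\leq1/\varepsilon,\qquad
\min_{T\in\PP_{M+m}}\int_{B_{n}}|Q_{n}F_{n}-T|^{2}\leq1/n .
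\end{equation*}
None of these quantities changes when an element of $\PP_{M}$ is subtracted from
$F_{n}$, so we may assume that $\|F_{n}\|_{L^{2}(B_{1})}=1$. Along a subsequence,
$Q_{n}$ tends to a blow-up $Q$ over $\Omega$. It is rigid, and it is invariant
along a $j$-dimensional subspace.

Fix $R\geq1$. Since $\wQ_{n}(0,r)\geq1$ for $r\geq1$, the part $R<r<2R$ of
$I_{Q_{n},j,n}^{+}(F_{n})$ shows that $\omega_{M}(F_{n};0,R)$ is bounded. The best
approximations of $F_{n}$ on $B_{R}$ from $\PP_{M}$ are then bounded in
$L^{2}(B_{1})$, hence in $L^{2}(B_{R})$. So $(F_{n})$ is bounded in
$L^{2}(B_{R})$. By Lemma \ref{compact}, a subsequence tends to some $F$ in
$L_{loc}^{2}$. Then $\omega_{M}(F;0,1)=1$ and $QF\in\PP_{M+m}$. By Fatou's lemma,
$I_{Q}^{-}(F)$ and $I_{Q,j,\infty}^{+}(F)$ are finite. This contradicts Lemma
\ref{liouville}.

(ii) Otherwise there are $Q_{n}=P_{\xi_{n},1}$ and $F_{n}$ with
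$\|F_{n}\|_{L^{2}(B_{1})}=1$, $I_{Q_{n}}^{-}(F_{n})\leq1/\varepsilon$ and
$Q_{n}F_{n}\rightarrow0$ in $L^{2}(B_{1})$. By Lemma \ref{compact}, we obtain in
the limit a polynomial $Q\neq0$ and a function $F\neq0$ in $L^{2}(B_{1})$ with
$QF=0$. This is impossible.
\end{proof}

\section{The general inequalities}\label{general}

We first prove the optimal form of the division theorem, and then translate it
into statements about growth. From now on, $\wP$ without arguments is the function
$\wP(\cdot,1)$.

\begin{theorem}\label{division}
Let $\Omega\subset\R^{N}$ and suppose that every blow-up of $P$ over $\Omega$ is
rigid. If $b>\mu$ and $b\notin\frac12\Z$, there is $C>0$ such that
\begin{equation}
\sum_{\alpha}\|P^{(\alpha)}f\|_{H^{b-\min\{|\alpha|,\mu\}}}\leq C\|Pf\|_{H^{b}}
\label{div}
\end{equation}
for every $f\in\Cc$ with support in $\Omega$.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{localsec} and set $g:=Pf$,
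$e(\xi,\delta):=e_{P}(f;\xi,\delta)$ and
\begin{equation*}
I:=\int_{0}^{1}\!\!\int_{\R^{N}}\delta^{-2b}e(\xi,\delta)^{2}\,d\xi\,
\frac{d\delta}{\delta}.
\end{equation*}
This is finite because $f\in\Cc$ and $M>b$.

Numbers $\varepsilon_{j}$ and $K_{j}$ are chosen for $j=N,N-1,\dots,0$, in this
order, starting from $K_{N+1}:=2$. Given $K_{j+1}$, let $C_{j}$ be the constant of
Lemma \ref{count} for $\gamma=1/K_{j+1}$. Take
$\varepsilon_{j}:=\varepsilon_{*}/(1+C_{j})$, and let $K_{j}$ be given by Lemma
\ref{local} (i) for $j$ and $\varepsilon_{j}$. The small number $\varepsilon_{*}$
will be specified below; it depends only on $N$, $m$, $b$ and $\tau$. Set
$\delta_{0}:=1/(2\max_{j}K_{j})$.

Let $X_{j}(\delta)$ be the set of points $\xi$ for which $j$ is the largest index
such that $P_{\xi,\delta}$ is $(j,1/K_{j})$-flat. The sets
$X_{0}(\delta),\dots,X_{N}(\delta)$ partition $\R^{N}$, and by Lemma \ref{count}
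\begin{equation}
|X_{j}(\delta)\cap B(\xi',r\delta)|\leq C_{j}r^{j}\delta^{N}\qquad
(\xi'\in\R^{N},\ r\geq1).  \label{X}
\end{equation}

Let $\delta\leq\delta_{0}$ and $\xi\in X_{j}(\delta)$. Apply Lemma \ref{local} (i)
to $F(\eta):=f(\xi+\delta\eta)$ and multiply by $\wP(\xi,\delta)^{2}$. By
\eqref{scale},
\begin{multline}
e(\xi,\delta)^{2}\leq\varepsilon_{j}\int_{0}^{1}\!\!\int_{\R^{N}}r^{-2\beta}
e(\xi+\delta\eta,r\delta)^{2}\frac{d\eta}{(1+|\eta|)^{N+1}}\,\frac{dr}{r}\\
+\varepsilon_{j}\int_{1}^{K_{j}}r^{-2\sigma_{j}}e(\xi,r\delta)^{2}\,\frac{dr}{r}
+K_{j}^{N+1}\omega_{M+m}(g;\xi,K_{j}\delta)^{2}.  \label{three}
\end{multline}
The lemma requires $\dist(\xi,\Omega)\leq\delta$, but otherwise $e(\xi,\delta)=0$
and \eqref{three} is trivial. We integrate \eqref{three} against
$\delta^{-2b-1}d\xi\,d\delta$ over $\xi\in X_{j}(\delta)$ and
$0<\delta\leq\delta_{0}$. Below, $C_{*}$ denotes constants depending only on $N$,
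$m$, $b$ and $\tau$.

The first term on the right contributes at most
\begin{equation*}
\varepsilon_{j}I\int_{\R^{N}}\frac{d\eta}{(1+|\eta|)^{N+1}}
\int_{0}^{1}r^{2(b-\beta)}\,\frac{dr}{r}\leq C_{*}\varepsilon_{*}I.
\end{equation*}
For the second, average \eqref{mono} over $\xi'\in B(\xi,r\delta)$ and use Fubini's
theorem and \eqref{X}. This gives
\begin{equation*}
\int_{X_{j}(\delta)}e(\xi,r\delta)^{2}\,d\xi\leq C_{*}C_{j}r^{j-N}
\int_{\R^{N}}e(\xi',2r\delta)^{2}\,d\xi'.
\end{equation*}
Since $2r\delta\leq1$ and $2b-2\sigma_{j}+j-N=-2\tau$, the second term contributes
at most
\begin{equation*}
C_{*}C_{j}\varepsilon_{j}I\int_{1}^{\infty}r^{-2\tau}\,\frac{dr}{r}\leq
C_{*}\varepsilon_{*}I.
\end{equation*}
The third term contributes at most $C\|g\|_{H^{b}}^{2}$, by \eqref{sob}. We now sum
over $j$, with $\varepsilon_{*}$ so small that the multiples of $I$ add up to at
most $I/2$.

In the remaining range $\delta_{0}<\delta\leq1$, we have
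$e(\xi,\delta)^{2}\leq C\int_{B(\xi,1)}|\wP f|^{2}$. Altogether,
\begin{equation}
I\leq C\|g\|_{H^{b}}^{2}+C\|\wP f\|_{L^{2}}^{2}.  \label{almost}
\end{equation}
To remove the last term, apply Lemma \ref{local} (ii) to $f(\xi+\cdot)$, multiply
by $\wP(\xi)^{2}$ and integrate over $\xi$. Since $\beta<b$, we obtain
\begin{equation*}
\|\wP f\|_{L^{2}}^{2}\leq C\varepsilon I+CC_{\varepsilon}\|g\|_{L^{2}}^{2}
\end{equation*}
with $C$ independent of $\varepsilon$. For small $\varepsilon$, this and
\eqref{almost} yield $I+\|\wP f\|_{L^{2}}^{2}\leq C\|g\|_{H^{b}}^{2}$.

Lastly, let $\delta\leq1$. On $B(\xi,\delta)$, the function $|P^{(\alpha)}|$ is at
most $C\delta^{-|\alpha|}\wP(\xi,\delta)$. By \eqref{mu}, it is also at most
$C\wP(\xi,1)\leq C\delta^{-\mu}\wP(\xi,\delta)$. Hence
\begin{equation*}
\omega_{M+m}(P^{(\alpha)}f;\xi,\delta)\leq
C\delta^{-\min\{|\alpha|,\mu\}}e(\xi,\delta).
\end{equation*}
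Since $|P^{(\alpha)}|\leq\wP$, the inequality \eqref{div} follows from \eqref{sob}.
\end{proof}

\begin{theorem}\label{growth}
Suppose that $P$ satisfies \eqref{R} and that $s\notin\frac12\Z$.

(i) If $s>-N/2$, there is a linear map $f\mapsto v$ on $L_{s}^{2}$ such that
$P(D)v=f$ and
\begin{equation*}
\sum_{\alpha}\|P^{(\alpha)}(D)v\|_{L_{s+\mu}^{2}}\leq C\|f\|_{L_{s}^{2}}.
\end{equation*}
In particular, if $u\in\mathcal{D}'$ and $f:=P(D)u\in L_{s}^{2}$, then
\eqref{main1} holds with $h_{u}:=u-v$.

(ii) If $s<-N/2-\mu$, then \eqref{main2} holds for every $u$ in the Schwartz class.
\end{theorem}

\begin{proof}
By Theorem \ref{division} with $\Omega=\R^{N}$ and by density, \eqref{div} holds in
the Schwartz class. Part (ii) is its Fourier transform, with $b=-s-N/2$.

(i) Let $b:=s+N/2+\mu$. The functions $P^{(\alpha)}/\wP$ are bounded together with
all their derivatives, so they are multipliers of every Sobolev space. Since
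$\wP=\sum_{\alpha}(\overline{P^{(\alpha)}}/\wP)P^{(\alpha)}$, the inequality
\eqref{div} for $\varphi/\wP$ gives
\begin{equation*}
\|\varphi\|_{H^{b-\mu}}\leq C\|(P/\wP)\varphi\|_{H^{b}},\qquad\varphi\in\Cc .
\end{equation*}
If $f\in L_{s}^{2}$, then $\widehat{f}\in H^{\mu-b}$. The functional
$(P/\wP)\varphi\mapsto\langle\widehat{f},\varphi\rangle$ is therefore bounded for
the $H^{b}$ norm. Extend it by continuity, and by zero on the orthogonal
complement. We obtain $w\in H^{-b}$, depending linearly on $f$, with
$(P/\wP)w=\widehat{f}$ and $\|w\|_{H^{-b}}\leq C\|f\|_{L_{s}^{2}}$. Define $v$ by
$\widehat{v}:=w/\wP$. Then $P(D)v=f$, and $P^{(\alpha)}(D)v$ has Fourier transform
$(P^{(\alpha)}/\wP)w\in H^{-b}$. This is the required estimate.
\end{proof}

\begin{remark}\label{sharp}
The number $\mu$ is optimal. Let $P_{\xi_{n},\delta_{n}}$ tend to a blow-up $Q$ of
degree $\mu$, let $Q^{(\alpha)}\neq0$ with $|\alpha|=\mu$, and set
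$f_{n}:=\chi((\cdot-\xi_{n})/\delta_{n})$ with $0\neq\chi\in\Cc$. For $a,b\geq0$,
the quotient $\|P^{(\alpha)}f_{n}\|_{H^{a}}/\|Pf_{n}\|_{H^{b}}$ is at least
$c\delta_{n}^{b-a-\mu}$ when $n$ is large. Thus $\mu$ cannot be replaced by a
smaller number in \eqref{div} or \eqref{main2}, nor, by duality, in \eqref{main1}.
\end{remark}

\begin{remark}\label{exceptional}
Some values of $s$ must be excluded. For the Laplacian with $N\geq2$, the inclusion
\eqref{incl} with $t=s+2$ is false when $s$ is a nonnegative integer \cite{Mc79}.
If $s\in\frac12\Z$ and $s\geq-N/2$, part (i) still holds with $\mu$ replaced by any
larger number, because the spaces $L_{s}^{2}$ increase with $s$.
\end{remark}

\section{Loss of growth when \eqref{R} fails}\label{converse}

The failure of rigidity is a statement about Taylor expansions at individual
points. Our first task is to turn it into a rational function which is smoother
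than the degree of its numerator.

\begin{lemma}\label{rational}
Suppose that \eqref{R} fails. There are a blow-up $Q$ of $P$ which is not rigid, an
integer $k\geq1$ and $S\in\PP_{k}$ such that $Q$ divides no power of $S$, while
$S=QF$ for some $F\in\mathcal{C}^{k+2}(\R^{N})$.
\end{lemma}

\begin{proof}
By Lemma \ref{rigid} (i), some blow-up has an irreducible factor which is not
rigid. Let $G$ be such a factor of least degree, among all blow-ups. Let
$Q=G^{\nu}Q'$ be a blow-up with $\nu\geq1$ and $Q'$ prime to $G$.

We claim that every blow-up of $G^{\nu}$ over a compact set is rigid. By Lemma
\ref{basic} (ii), it is a constant multiple of $G_{*}^{\nu}$, where
$G_{*}=\lim G_{\eta_{n},r_{n}}$ with $r_{n}\rightarrow0$ and
$\eta_{n}\rightarrow\eta_{0}\in\R^{N}$. By Lemma \ref{rigid} (ii), $G$ is not a
cone, so some derivative of $G$ of order less than $\deg G$ is nonzero at
$\eta_{0}$. Hence $\deg G_{*}<\deg G$. By Lemma \ref{basic} (i) and (ii), $G_{*}$
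divides a limit of a subsequence of $Q_{\eta_{n},r_{n}}$, which is a blow-up of
$P$. The irreducible factors of $G_{*}$ are thus rigid by the choice of $G$, and
the claim follows from Lemma \ref{rigid} (i).

Now let $T\in\PP_{d}$ be divisible by $G$ to order $d+1$ at every real point,
without being a multiple of $G$. Let $l$ be a large integer and
$r:=(l-\nu)(d+1)$. By the binomial formula, $T^{l}$ is divisible by $G^{\nu}$ to
order $r+1$ at every real point.

Whitney's spectral theorem (\cite{Wh48}, \cite[Chapter II]{Ma66}) states that a
function belongs to the closure of an ideal of $\mathcal{C}^{r}(\R^{N})$ if, at
each point, its Taylor polynomial of order $r$ is that of some member of the ideal.
So there are functions $h_{n}$, which we may take smooth, such that
$G^{\nu}h_{n}\rightarrow T^{l}$ in $\mathcal{C}^{r}$ on compact sets. Let
$\chi\in\Cc$. By the claim, Theorem \ref{division} applies to $G^{\nu}$, with
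$\Omega$ the support of $\chi$ and $b=r-1/4$. It shows that $(\chi h_{n})$ is a
Cauchy sequence in $H^{r-m-1}$. Hence $F:=T^{l}/G^{\nu}$ belongs to
$H_{loc}^{r-m-1}$, and extends to a function of class $\mathcal{C}^{r-m-N-1}$.

Set $S:=Q'T^{l}$ and $k:=ld+m$. Then $S\in\PP_{k}$, $S=QF$, and $G$ does not divide
$S$. Since $r-k=l-\nu(d+1)-m$, we have $r-m-N-1\geq k+2$ when $l$ is large.
\end{proof}

\begin{theorem}\label{loss}
Suppose that \eqref{R} fails. There is $\theta>1$ such that the following
statements are true for all large $a$ and $s$.

(i) There is no constant $C$ such that $\|f\|_{H^{a}}\leq C\|Pf\|_{H^{\theta a}}$
for all $f\in\Cc$. If $P$ is homogeneous, there is none even for $f\in\Cc(B_{2})$.

(ii) $L_{s}^{2}$ is not contained in $P(D)L_{\theta s}^{2}$.

(iii) There is no constant $C$ such that
$\|u\|_{L_{-s}^{2}}\leq C\|P(D)u\|_{L_{-\theta s}^{2}}$ for all $u$ in the Schwartz
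class.
\end{theorem}

\begin{proof}
(i) Let $Q$, $k$, $S$ and $F$ be as in Lemma \ref{rational}. Let
$\xi=\xi(\varepsilon)$, $\delta=\delta(\varepsilon)$ and $A$ be as in \eqref{arc},
and write $Q_{\varepsilon}:=P_{\xi,\delta}$. If $P$ is homogeneous, we take
$|\xi|=1$; this is possible by Lemma \ref{basic} (v), since $Q$ is not a cone. The
derivatives of $F$ up to order $k+2$ are continuous and semialgebraic, so they have
polynomial growth. After increasing $A$, we have
\begin{equation*}
\|F\|_{\mathcal{C}^{k+2}(B_{3R})}\leq CR^{A-m}\qquad(R\geq1).
\end{equation*}
For small $\varepsilon$, set $\rho:=\varepsilon^{1/(k+2)}$ and $R:=\rho^{-1/A}$.
Then $R\leq1/\rho$ and $R\delta\rightarrow0$ as $\varepsilon\rightarrow0$. No
constant below depends on $\varepsilon$.

Choose $\psi\in\Cc(B_{1})$ with integral $1$ and with vanishing moments of orders
$1,\dots,k+2$. Set $F_{\rho}:=F*\rho^{-N}\psi(\cdot/\rho)$ and
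\begin{equation*}
E:=Q_{\varepsilon}F_{\rho}-S=Q(F_{\rho}-F)+(Q_{\varepsilon}-Q)F_{\rho}.
\end{equation*}
On $B_{2R}$ we have
\begin{align*}
|\partial^{\alpha}(F_{\rho}-F)|&\leq CR^{A-m}\rho^{k+2-|\alpha|}
&&\text{if }|\alpha|\leq k+2,\\
|\partial^{\alpha}F_{\rho}|&\leq C_{\alpha}R^{A-m}\rho^{\min\{0,k+2-|\alpha|\}}
&&\text{for all }\alpha .
\end{align*}
We use the second expression of $E$ when $|\alpha|\leq k+2$, together with
$\|Q_{\varepsilon}-Q\|\leq\rho^{k+2}$. When $|\alpha|>k+2$ we use the first one,
together with $\partial^{\alpha}S=0$. In both cases,
\begin{equation}
|\partial^{\alpha}E|\leq C_{\alpha}R^{A}\rho^{k+2-|\alpha|}
=C_{\alpha}\rho^{k+1-|\alpha|}\quad\text{on }B_{2R}.  \label{E}
\end{equation}

Let $j$ be an even positive integer and $b:=j(k+\frac12)$. Choose
$\chi\in\Cc(B_{2})$ with $\chi=1$ on $B_{1}$, and define
\begin{equation*}
\Psi:=\chi(\cdot/R)\,F_{\rho}\sum_{i=0}^{j-1}S^{j-1-i}(-E)^{i}\in\Cc(B_{2R}).
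\end{equation*}
Since $Q_{\varepsilon}F_{\rho}=S+E$, we have
\begin{equation*}
Q_{\varepsilon}\Psi=\chi(\cdot/R)\,(S^{j}-E^{j}).
\end{equation*}
By $S\in\PP_{k}$ and \eqref{E}, the derivatives of order $b$ of this function are
at most
\begin{equation*}
CR^{jk-b}+C\rho^{j(k+1)-b}=CR^{-j/2}+C\rho^{j/2}\leq CR^{-j/2}.
\end{equation*}
Set $f:=\Psi((\cdot-\xi)/\delta)$. Its support lies in a ball of radius
$2R\delta\leq1$, which is contained in $B_{2}$ when $|\xi|=1$. By Poincar\'e's
inequality, $\|Pf\|_{H^{b}}\leq C\|\nabla^{b}(Pf)\|_{L^{2}}$. Since
$\wP(\xi,\delta)\leq C\varepsilon^{-mA}$, it follows that
\begin{equation}
\|Pf\|_{H^{b}}\leq C\varepsilon^{-mA}\delta^{N/2-b}R^{(N-j)/2}.  \label{upper}
\end{equation}

As $\varepsilon\rightarrow0$, the function $\Psi$ tends uniformly on $B_{1}$ to
$FS^{j-1}=S^{j}/Q$. This limit does not agree with a polynomial on $B_{1}$, because
$Q$ does not divide $S^{j}$. Therefore, for every integer $a\geq0$, the norm
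$\|\nabla^{a}\Psi\|_{L^{2}(B_{1})}$ stays away from $0$, and
\begin{equation}
\|f\|_{H^{a}}\geq c\,\delta^{N/2-a}.  \label{lower}
\end{equation}

Suppose now that $\|f\|_{H^{a}}\leq C\|Pf\|_{H^{b}}$ for all these functions. By
\eqref{upper} and \eqref{lower},
$\delta^{b-a}R^{(j-N)/2}\leq C\varepsilon^{-mA}$ as $\varepsilon\rightarrow0$.
Since $\varepsilon^{A}\leq\delta\leq1$ and $R=\varepsilon^{-1/(A(k+2))}$, this
forces
\begin{equation*}
A\max\{b-a,0\}+mA\geq\frac{j-N}{2A(k+2)}.
\end{equation*}
Thus there are $c_{0}\in(0,1)$ and $C_{0}$, independent of $a$ and $j$, such that
$a\leq(1-c_{0})b+C_{0}$ whenever $j$ is large.

Fix $1<\theta<1/(1-c_{0})$. If the inequality in (i) holds for a real number $a$,
it also holds with the exponents $\lfloor a\rfloor$ and $b$, where $b$ is the first
multiple of $2k+1$ not less than $\theta a$. For large $a$ this would give
$a-1\leq(1-c_{0})(\theta a+2k+1)+C_{0}$, which is false.

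(ii) Suppose that \eqref{incl} holds, and let $a:=s+N/2$ and $b:=t+N/2$. Every
element of $H^{-a}$ is then of the form $Pw$ with $w\in H^{-b}$. So the set
$\{f\in\Cc:\|Pf\|_{H^{b}}\leq1\}$ is weakly bounded in $H^{a}$, hence bounded. If
$t=\theta s$, then $b\leq\theta a$, which contradicts (i).

(iii) After a Fourier transformation, this follows from (i), provided that
$\theta$ is slightly decreased.
\end{proof}

Theorems \ref{division}, \ref{growth} and \ref{loss} combine into the announced
characterization.

\begin{corollary}\label{equiv}
For a nonconstant polynomial $P$, the following conditions are equivalent:

(i) Every blow-up of $P$ is rigid.

(ii) $L_{s}^{2}\subset P(D)L_{s+\mu}^{2}$ for every $s>-N/2$ with
$s\notin\frac12\Z$.

(iii) There are $s_{n}\rightarrow\infty$ and $t_{n}$ with
$t_{n}/s_{n}\rightarrow1$ such that $L_{s_{n}}^{2}\subset P(D)L_{t_{n}}^{2}$.

(iv) There is $\kappa$ such that, for all large $b$,
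$\|f\|_{H^{b-\kappa}}\leq C_{b}\|Pf\|_{H^{b}}$ for every $f\in\Cc$.
\end{corollary}

\section{An application to some classes of operators}\label{examples}

Call a smooth function $\phi$ \emph{simple} at one of its zeros $\xi_{0}$ if either
$\phi$ is real-valued and $\nabla\phi(\xi_{0})\neq0$, or the gradients of
$\operatorname{Re}\phi$ and $\operatorname{Im}\phi$ at $\xi_{0}$ are linearly
independent.

\begin{theorem}\label{classes}
Condition \eqref{R} holds if $P$ is a product of polynomials of the following
kinds:

(i) Homogeneous polynomials which, near each real zero $\xi_{0}\neq0$, are a
nonvanishing smooth function times a product of functions simple at $\xi_{0}$.

(ii) Homogeneous hyperbolic polynomials.

(iii) Real polynomials with $\wP\leq C(|P|+|\nabla P|)$.

(iv) Real polynomials of degree two.
\end{theorem}

\begin{proof}
By Lemma \ref{basic} (ii) and Lemma \ref{rigid} (i), we may consider one factor at
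a time.

(i) By Lemma \ref{basic} (v), it suffices to consider limits with
$\xi_{n}\rightarrow\xi_{0}\neq0$. If $P(\xi_{0})\neq0$, the limit is constant. If
$\phi$ is simple at $\xi_{0}$, then a subsequence of
$\phi(\xi_{n}+\delta_{n}\eta)/(|\phi(\xi_{n})|+\delta_{n})$ tends to a nonzero
affine function, which is constant or has a real zero. The blow-up is therefore a
product of cones.

(ii) There is an open convex cone $\Gamma$ such that $P$ has no zero in
$\R^{N}\pm i\Gamma$ (\cite[Chapter XII]{Ho83}). By Hurwitz's theorem, the same is
true of every irreducible factor $G$ of a blow-up. Choose $v\in\Gamma$ at which the
principal part of $G$ is nonzero. A generic real line parallel to $v$ then contains
$\deg G$ distinct real zeros of $G$. These zeros are Zariski dense in $\{G=0\}$.

(iii) The blow-ups are real and have degree at most one, so they are cones.

(iv) If $P$ and $\nabla P$ have no common real zero, then $|P|+|\nabla P|\geq c$
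and (iii) applies. Otherwise $P$ is a translate of a quadratic form. Its blow-ups
are then constant multiples of real translates of that form, or real affine
functions.
\end{proof}

Part (i) includes the homogeneous operators that are elliptic or of real principal
type. When $N\leq3$, rigidity can be replaced by a count of real zeros.

\begin{theorem}\label{lowdim}
(i) Every blow-up is a cone or is invariant in some real direction.

(ii) If $N=2$, then \eqref{R} holds if and only if every blow-up that is a
polynomial in a single real linear form has only real roots.

(iii) If $N=3$, then \eqref{R} holds if and only if, for every blow-up that depends
on two real linear forms only, each irreducible factor $G$ defines a plane curve
with at least $\deg G$ real points. Each point is counted with its multiplicity on
the curve.
\end{theorem}

\begin{proof}
(i) Let $Q_{\varepsilon}:=P_{\xi(\varepsilon),\delta(\varepsilon)}$ be as in
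\eqref{arc}. By the chain rule,
\begin{equation*}
\varepsilon\,\partial_{\varepsilon}Q_{\varepsilon}
=(v_{\varepsilon}+a_{\varepsilon}\eta)\cdot\nabla Q_{\varepsilon}
-\lambda_{\varepsilon}Q_{\varepsilon},
\end{equation*}
with $v_{\varepsilon}:=\varepsilon\xi'/\delta$,
$a_{\varepsilon}:=\varepsilon\delta'/\delta$ and $\lambda_{\varepsilon}\in\R$. The
Puiseux expansions show that the left-hand side tends to $0$ and that
$a_{\varepsilon}\rightarrow a>0$. If $v_{\varepsilon}$ is bounded, we obtain in the
limit $(v+a\eta)\cdot\nabla Q=\lambda Q$, so that $Q$ is a cone. If not, division
by $|v_{\varepsilon}|$ leads to $\partial_{v}Q=\lambda Q$ with $|v|=1$, whence
$\partial_{v}Q=0$.

(ii) and (iii). Rigidity is unaffected by real linear changes of variables. It is
also unaffected by adding variables on which the polynomial does not depend, as one
sees by giving them real values. In one variable, $t-z$ is rigid exactly when $z$
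is real. With (i) and Lemma \ref{rigid}, this proves (ii).

For (iii), let $G$ be an irreducible polynomial of degree $n$ in two variables, and
let $n_{i}$ be the multiplicities of its real zeros. If $T\in\PP_{d}$ is divisible
by $G$ to order $d+1$ at the $i$th zero, the intersection number of $T$ and $G$
there is at least $(d+1)n_{i}$. So $G$ is rigid when $\sum n_{i}\geq n$, by
B\'ezout's theorem. On the other hand, $\PP_{d}/G\PP_{d-n}$ has dimension
$nd+O(1)$, while divisibility to order $d+1$ at the $i$th zero imposes
$n_{i}d+O(1)$ linear conditions. Hence $G$ is not rigid when $\sum n_{i}<n$.
\end{proof}

It remains to justify the negative examples of the Introduction. In each of them
$\delta=\varepsilon^{2}$, and blow-ups are given up to a constant factor. For the
heat polynomial $\xi_{1}^{2}+i\xi_{2}$, the centers $(\varepsilon,0)$ give
$1+i\eta_{2}$. For $\xi_{1}^{2}\xi_{3}^{2}+\xi_{2}^{4}$, the centers
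$(0,\varepsilon,1)$ give $1+\eta_{1}^{2}$. Neither limit has a real zero, so $T=1$
shows that neither is rigid. For
$\xi_{3}^{4}(\xi_{1}^{2}+\xi_{2}^{2})+\xi_{1}^{4}+\xi_{2}^{4}$, the centers
$(0,0,\varepsilon)$ give
\begin{equation*}
Q=\eta_{1}^{2}+\eta_{2}^{2}+\eta_{1}^{4}+\eta_{2}^{4}.
\end{equation*}
This quartic curve is irreducible, since its only singularity is one node. That
node is its only real point. The polynomial $\eta_{1}^{2}+\eta_{2}^{2}$ has degree
$2$ and is divisible by $Q$ to order $4$ there, so $Q$ is not rigid.

\section{Pointwise and $L^{p}$ growth}\label{lp}

Let $\mathcal{E}_{s}^{p}$ be the space of smooth functions which belong to
$L_{s}^{p}$ together with all their derivatives. When $p=\infty$, this is growth in
the ordinary pointwise sense. The last theorem shows that the role of \eqref{R} is
not peculiar to $p=2$.

\begin{theorem}\label{allp}
Let $1\leq p\leq\infty$.

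(i) If $P$ satisfies \eqref{R}, then
$\mathcal{E}_{s}^{p}\subset P(D)L_{s+m+2N+1}^{p}$ for every $s\geq0$.

(ii) If $P$ is homogeneous and \eqref{R} fails, there is $\theta>1$ such that
$\mathcal{E}_{s}^{p}$ is not contained in $P(D)L_{\theta s}^{p}$ when $s$ is large.
\end{theorem}

\begin{proof}
(i) Let $f\in\mathcal{E}_{s}^{p}$. By the Sobolev embedding on unit balls, every
derivative of $f$ is $O(|x|^{s+N})$. Hence $(1-\Delta)^{N}f\in L_{s_{1}}^{2}$ with
some $s_{1}\in(s+N,s+N+1)$, $s_{1}\notin\frac12\Z$. By Theorem \ref{growth},
$(1-\Delta)^{N}f=P(D)v_{1}$ with $v_{1}\in L_{s_{1}+m}^{2}$. The kernel of
$(1-\Delta)^{-N}$ is bounded and decays exponentially, so
$v:=(1-\Delta)^{-N}v_{1}$ is $O(|x|^{s_{1}+m+N/2})$. This function solves
$P(D)v=f$ and lies in the stated space.

(ii) Suppose that $\mathcal{E}_{s}^{p}\subset P(D)L_{t}^{p}$ with $s\geq1$ and
$t\geq0$. Let $w\in H^{1-s}$, and let $\chi\in\Cc$ be equal to $1$ on $B_{2}$. The
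inverse Fourier transform $f$ of $\chi w$ is $O(|x|^{s-1})$ together with each of
its derivatives. So $f=P(D)v$ with $v\in L_{t}^{p}$, and
$(1+|x|)^{-t-N-1}v\in L^{1}$ by H\"older's inequality. For
$\varphi\in\Cc(B_{2})$, it follows that
\begin{equation*}
|\langle w,\varphi\rangle|=|\langle\widehat{v},P\varphi\rangle|\leq
C_{w}\sup_{x}(1+|x|)^{t+N+1}|\widehat{P\varphi}(x)|\leq
C_{w}\|P\varphi\|_{H^{t+N+2}}.
\end{equation*}
By the uniform boundedness principle,
$\|\varphi\|_{H^{s-1}}\leq C\|P\varphi\|_{H^{t+N+2}}$ on $\Cc(B_{2})$. Theorem
\ref{loss} (i) now gives the conclusion, with a slightly smaller $\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag75} S. Agmon, Spectral properties of Schr\"odinger operators and
scattering theory, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.

\bibitem{AgHo76} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of
differential equations with simple characteristics, J. Analyse Math. 30 (1976),
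1--38.

\bibitem{BoCoRo98} J. Bochnak, M. Coste and M.-F. Roy, Real Algebraic Geometry,
Springer, Berlin, 1998.

\bibitem{BrMeTa03} R. W. Braun, R. Meise and B. A. Taylor, Higher order tangents to
analytic varieties along curves, Canad. J. Math. 55 (2003), 64--90.

\bibitem{ChCh04} J. Chaumat and A.-M. Chollet, Division par un polyn\^ome
hyperbolique, Canad. J. Math. 56 (2004), 1121--1144.

\bibitem{ChNa13} J. Cheeger and A. Naber, Lower bounds on Ricci curvature and
quantitative behavior of singular sets, Invent. Math. 191 (2013), 321--339.

\bibitem{Do85} J. R. Dorronsoro, Mean oscillation and Besov spaces, Canad. Math.
Bull. 28 (1985), 474--480.

\bibitem{Ho58} L. H\"ormander, On the division of distributions by polynomials,
Ark. Mat. 3 (1958), 555--568.

\bibitem{Ho83} L. H\"ormander, The Analysis of Linear Partial Differential
Operators II, Springer, Berlin, 1983.

\bibitem{La90} M. Langenbruch, Real roots of polynomials and right inverses for
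partial differential operators in the space of tempered distributions, Proc. Roy.
Soc. Edinburgh Sect. A 114 (1990), 169--179.

\bibitem{Lo59} S. \L ojasiewicz, Sur le probl\`eme de la division, Studia Math. 18
(1959), 87--136.

\bibitem{Ma66} B. Malgrange, Ideals of Differentiable Functions, Oxford University
Press, London, 1966.

\bibitem{Mc79} R. C. McOwen, The behavior of the Laplacian on weighted Sobolev
spaces, Comm. Pure Appl. Math. 32 (1979), 783--795.

\bibitem{Mc80} R. C. McOwen, On elliptic operators in $\R^{n}$, Comm. Partial
Differential Equations 5 (1980), 913--933.

\bibitem{MeTaVo90} R. Meise, B. A. Taylor and D. Vogt, Characterization of the
linear partial differential operators with constant coefficients that admit a
continuous linear right inverse, Ann. Inst. Fourier 40 (1990), 619--655.

\bibitem{NiWa73} L. Nirenberg and H. F. Walker, The null spaces of elliptic partial
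differential operators in $\R^{n}$, J. Math. Anal. Appl. 42 (1973), 271--301.

\bibitem{Ra16} P. J. Rabier, $L^{p}$ measure of growth and higher order
Hardy--Sobolev--Morrey inequalities on $\R^{N}$, arXiv preprint, 2016.

\bibitem{Si97} L. Simon, Schauder estimates by scaling, Calc. Var. Partial
Differential Equations 5 (1997), 391--407.

\bibitem{Th01} V. Thilliez, On closed ideals in smooth classes, Math. Nachr. 227
(2001), 143--157.

\bibitem{Th12} V. Thilliez, \L ojasiewicz ideals in Denjoy--Carleman classes,
arXiv:1210.6307.

\bibitem{Tr92} H. Triebel, Theory of Function Spaces II, Birkh\"auser, Basel, 1992.

\bibitem{Wh48} H. Whitney, On ideals of differentiable functions, Amer. J. Math. 70
(1948), 635--658.

\bibitem{YoCo04} Y. Yomdin and G. Comte, Tame Geometry with Application in Smooth
Analysis, Lecture Notes in Math. 1834, Springer, Berlin, 2004.

\end{thebibliography}

\end{document}
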